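# The Threshold Problem for P-finite Sequences with Generic Initial Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence is P-finite if it satisfies a linear recurrence with polynomial coefficients; hypergeometric sequences are the case of order one. The Threshold Problem asks whether $u_n\ge t$ for every $n\in\mathbb N_0$.

We give one procedure that applies to every recurrence whose leading and trailing coefficients have no non-negative integer zeros. It decides the Threshold Problem for all initial values outside a real algebraic hypersurface. Earlier guarantees of this kind restrict the order or the dominant eigenvalues. We also show that, outside the hypersurface, every true inequality can be proved by induction with a semialgebraic invariant. For bounded P-finite sequences with arbitrary initial values, we decide every threshold other than the limit inferior. All results are unconditional.

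## 1 Introduction

### Background

Given a recursively defined sequence $\langle u_n\rangle_{n=0}^\infty$ and $t\in\mathbb Q$, the *Threshold Problem* asks whether $u_n\ge t$ for all $n$. The case $t=0$ is the *Positivity Problem*. Both arise in loop verification, in combinatorics, and in proofs of inequalities for special functions.

We consider *P-finite* sequences, the solutions of recurrences
$$p_d(n)u_{n+d}+\dots+p_1(n)u_{n+1}+p_0(n)u_n=0\qquad(n\in\mathbb N_0).\tag{1}$$
Here $p_i\in\mathbb Z[x]$, $p_0\ne0$, and $p_d$ has no zeros in $\mathbb N_0$. We call (1) *invertible* if $p_0$ has no zeros in $\mathbb N_0$ either. A solution is determined by its *initial vector* $y_0=(u_0,\dots,u_{d-1})$. Put
$$U_t:=\{y_0\in\mathbb R^d : u_n\ge t\text{ for all sufficiently large }n\}.$$
This set is convex. We write $\operatorname{int}U_t$ for its interior and $\partial U_t$ for its boundary.

Kenison [16] studies the hypergeometric case $d=1$. There the only hard instances are those in which the sequence converges to $t$, and recognising them means testing an identity between gamma values. Thus, at order one, the difficulty is confined to $\partial U_t$.

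No comparable statement was known at higher orders. As [16] observes, the available procedures have two limitations: they accept only certain recurrences, and they can fail to terminate on special initial values. The first limitation has been weakened step by step since the work of Kauers and Pillwein [15]. We remove it.

### Contributions

Our primary contributions are the following.

**(a)** One procedure decides the Threshold Problem for every invertible recurrence and every rational initial vector outside $\partial U_t$. The set $\partial U_t$ lies in a real algebraic hypersurface (Theorem 11).

**(b)** Every true instance outside $\partial U_t$ has a semialgebraic inductive invariant, which can be checked by quantifier elimination (Theorem 13). This can fail on $\partial U_t$ (Example 14).

**(c)** For invertible recurrences of every order, it is decidable whether $U_0$ has an interior point (Corollary 12).

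Our secondary contributions allow arbitrary initial values and do not need invertibility.

**(d)** For bounded P-finite sequences, the Threshold Problem is decidable whenever $t\ne\liminf u_n$ (Theorem 15).

**(e)** For each fixed recurrence that satisfies a decidable separation condition, Positivity is decidable for all rational initial vectors (Theorem 16).

We do not decide the boundary instances in general. In particular, the full Threshold Problem for hypergeometric sequences remains open.

### Approach

The eigenvalues of a recurrence record only exponential growth. They do not determine the sign of a solution when several of them have maximal modulus or one is repeated. We work instead with formal solutions, which also record fractional exponentials, powers and logarithms.

We first show that the formal solutions approximate a basis of true solutions, with computable error bounds. After normalisation, a solution is then a trigonometric polynomial plus a small error. The arguments of that polynomial are dense in a computable compact group. Its minimum on the group is positive exactly on $\operatorname{int}U_0$.

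To obtain an inductive invariant, we replace the growth rate, the oscillating factors and $\log n$ by existentially quantified variables. Their permitted ranges are semialgebraic and are preserved by the recurrence.

**Example 1.** Suppose that the hypergeometric solution with $u_0=1$ converges to $\tau>0$. Then $\partial U_t=\{t/\tau\}$. The single exceptional instance is the one studied in [16].

**Example 2.** The recurrence
$$(4n+3)(4n+7)u_{n+2}=8(n+1)(4n+3)u_{n+1}-16(n+1)^2u_n$$
has the double eigenvalue $1$. Its solution with $y_0=(1,0)$ is $u_n=n!\,L_n(1)/(3/4)_n$, where $L_n$ is the Laguerre polynomial and $(a)_n$ is the rising factorial. Fejér's formula [28, Theorem 8.22.1] gives
$$u_n=K\cos(2\sqrt n-\pi/4)+O(n^{-1/2}),\qquad K=\Gamma(3/4)\sqrt{e/\pi}\approx1.14.$$
For $t<0$ the set $\partial U_t$ is an ellipse, so the exceptional set need not lie in a hyperplane. Our procedure decides the Threshold Problem for this sequence at every rational $t\ne-K$.

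### Related Work

**Positivity for P-finite sequences.** Gerhold and Kauers [8] introduced induction proofs checked by quantifier elimination. Kauers and Pillwein [15] found conditions for termination at orders two and three.

The closest result to (a) and (b) is due to Ibrahim and Salvy [12, 13]. They treat invertible recurrences of Poincaré type with a unique simple dominant eigenvalue, for initial values outside a hyperplane. Ibrahim [11] allows several simple dominant eigenvalues under an additional condition. Li [19] gives a sufficient condition for ultimate positivity when the dominant root is unique.

Hagihara and Kawamura [10], building on [17, 23], treat generic initial values for all invertible recurrences of order two. Hagihara [9] covers some third-order recurrences with a repeated dominant eigenvalue. He also gives a sufficient condition at order three for $U_0$ to have an interior point.

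**Asymptotics of P-finite sequences.** The existence of solutions with prescribed formal asymptotics goes back to Birkhoff and Trjitzinsky [5]. Proposition 7 is an effective form of that result on the positive integers. Its proof follows Levinson's method, as adapted to recurrences by Benzaid and Lutz [3].

Melczer and Mezzarobba [21], and Dong, Melczer and Mezzarobba [7], compute error bounds and apply them to positivity. They require the dominant singularities of the generating function to be regular, which excludes Example 2.

**C-finite and hypergeometric sequences.** For constant coefficients, minimising over a compact group of phases is a standard technique [25]. Robust versions of Positivity are studied in [1, 22], and invariants built from that group appear in [2]. We borrow these ideas. For hypergeometric sequences, see [16] on the Threshold Problem and [18, 24] on the Membership Problem.

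### Structure and Outline

Section 2 collects the background. Section 3 proves the asymptotic estimates. Section 4 treats generic initial values and inductive invariants, and Section 5 treats arbitrary initial values. Section 6 discusses the remaining obstacles.

## 2 Preliminaries

**Conventions.** Write $y_n=(u_n,\dots,u_{n+d-1})^{\mathsf T}$. Then (1) becomes $y_{n+1}=A(n)y_n$, where $A\in\mathrm{GL}_d(\mathbb Q(x))$ is the companion matrix. We use the maximum norm on $\mathbb C^d$ and the induced norm on matrices. To *compute* a complex number is to approximate it to any requested precision. Algebraic numbers are handled exactly.

**Certificates.** We use standard facts on semialgebraic sets [6]. The first-order theory of the real field is decidable. A first-order condition with rational coefficients that has a real solution also has a real algebraic solution.

**Definition 3.** A *certificate* for an instance $(A,y_0,t)$ consists of $N\in\mathbb N_0$ and a semialgebraic set $S\subseteq\mathbb R\times\mathbb R^d$, defined over the real algebraic numbers, such that:

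- **(C1)** $u_0,\dots,u_{N-1}\ge t$ and $(N,y_N)\in S$;
- **(C2)** if $(x,y)\in S$, then $A(x)$ is defined and $(x+1,A(x)y)\in S$;
- **(C3)** if $(x,y)\in S$, then the first coordinate of $y$ is at least $t$.

These conditions are decidable. By induction, they imply that $u_n\ge t$ for all $n$.

**Reduction to Positivity.**

**Lemma 4.** *Let (1) be invertible and let $t\in\mathbb Q\setminus\{0\}$. One can compute $n_0\in\mathbb N_0$, an invertible recurrence of order $d$ or $d+1$, and a rational affine map $\iota$ with the following properties.*

1. *The sequence $\langle u_{n+n_0}-t\rangle_n$ solves the new recurrence and has initial vector $\iota(y_0)$.*
2. *We have $\operatorname{int}U_t=\iota^{-1}(\operatorname{int}U_0')$, where $U_0'$ refers to the new recurrence.*
3. *If $u_0,\dots,u_{n_0-1}\ge t$, then a certificate for the new instance with threshold $0$ yields one for the original instance.*

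*Proof.* Let $b=p_0+\dots+p_d$, let $\mathcal L$ be the operator in (1), and put $v_n=u_n-t$. Then $(\mathcal Lv)_n=-tb(n)$. If $b=0$, keep the recurrence and let $\iota$ be translation by $-(t,\dots,t)$.

Suppose that $b\ne0$. Then $v$ satisfies
$$b(n)(\mathcal Lv)_{n+1}-b(n+1)(\mathcal Lv)_n=0.\tag{2}$$
This recurrence is invertible from an index $n_0$ that exceeds every real zero of $bp_0p_d$.

Consider the linear map $(y_0,t)\mapsto(v_{n_0},\dots,v_{n_0+d})$ on $\mathbb R^{d+1}$. If the image is zero, then $tb(n_0)=0$. Hence $t=0$ and $y_{n_0}=0$, so $y_0=0$. The map is therefore bijective.

It carries the cone $\{(y_0,t):y_0\in U_t\}$ onto $U_0'$. For $t\neq0$, scaling shows that $(y_0,t)$ is interior to this cone exactly when $y_0\in\operatorname{int}U_t$. This proves the first two claims.

For the third, put $\iota_x(y)=\bigl(y-(t,\dots,t),\,(A(x)y)_d-t\bigr)$, and let $A'(x)$ be the companion matrix of (2). The identity $\iota_{x+1}(A(x)y)=A'(x)\iota_x(y)$ holds for all $y$ and all integers $x\ge n_0$. It is therefore an identity of rational functions. Restrict to $x\ge n_0$ and pull the invariant set back along $(x,y)\mapsto(x-n_0,\iota_x(y))$. ∎

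**Formal Solutions.** Fix an integer $\nu\ge1$. A *growth factor* is a function
$$G(x)=\Gamma(x)^\kappa\lambda^xe^{Q(x)}x^\beta.$$
Here $\kappa\in\frac1\nu\mathbb Z$, the numbers $\lambda\ne0$ and $\beta$ are algebraic, and $Q$ is a $\overline{\mathbb Q}$-linear combination of the powers $x^{s/\nu}$ with $0<s<\nu$. Its shift quotient
$$\frac{G(x+1)}{G(x)}=\lambda x^\kappa e^{Q(x+1)-Q(x)}(1+1/x)^\beta$$
is a convergent Laurent series in $x^{-1/\nu}$.

Let $\mathcal S=\overline{\mathbb Q}((x^{-1/\nu}))[L]$, where the variable $L$ stands for $\log x$. Put $L^+:=L+\log(1+1/x)$. The following is the classical formal classification [4, 26]; see [27, Chapter 6], and [14, §2.4] for algorithms.

**Theorem 5.** *Given (1), one can compute $\nu$, growth factors $G_1,\dots,G_d$, and, to any prescribed order, a matrix $\widehat\Psi\in\mathrm{GL}_d(\mathcal S)$ such that*
$$A(x)\widehat\Psi(x,L)=\widehat\Psi(x+1,L^+)D(x).$$
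*Here $D=\operatorname{diag}(r_1,\dots,r_d)$ and $r_j(x)=G_j(x+1)/G_j(x)$.*

We normalise these data. Multiplying column $j$ by $x^{-e}$ and $G_j$ by $x^e$, for $e\in\frac1\nu\mathbb Z$, preserves the identity. So we may first arrange that growth factors which differ by such a power are equal.

Since $A$ is a companion matrix, a column is determined by its growth factor and its first entry. The first entries of columns with the same growth factor are therefore linearly independent over $\overline{\mathbb Q}$. Gaussian elimination gives them distinct leading terms $x^eL^m$, where terms are ordered first by $e$ and then by $m$. Finally, we move each leading power $x^e$ into its growth factor.

After these steps, the first entry of column $j$ is a monic polynomial in $L$ of degree $m_j$, plus terms with negative powers of $x$. Moreover, the *monomials*
$$M_j(x):=G_j(x)(\log x)^{m_j}$$
have pairwise distinct data $(\kappa_j,\lambda_j,Q_j,\beta_j,m_j)$.

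We call $M_j$ *positive* if $\lambda_j>0$ and both $Q_j$ and $\beta_j$ are real. In general $M_j=|M_j|e^{\mathrm i\varphi_j}$, where
$$\varphi_j(x)=x\arg\lambda_j+\operatorname{Im}Q_j(x)+(\operatorname{Im}\beta_j)\log x.$$

**Multiplicative Relations.** Let $\Lambda$ be the group of vectors $a\in\mathbb Z^d$ such that
$$\prod_j(\lambda_j/|\lambda_j|)^{a_j}=1,\qquad\sum_ja_j\operatorname{Im}Q_j=0,\qquad\sum_ja_j\operatorname{Im}\beta_j=0.$$
By Masser's bound [20], a basis for the multiplicative relations among given algebraic numbers is computable. The other two conditions are linear, so a basis of $\Lambda$ is computable. Hence
$$\mathbb T:=\{\zeta\in\mathbb C^d:|\zeta_j|=1\text{ for all }j,\ \ \zeta^a=1\text{ for all }a\in\Lambda\}$$
is a computable compact semialgebraic group. By duality, the character $\zeta\mapsto\zeta^a$ is trivial on $\mathbb T$ exactly when $a\in\Lambda$.

## 3 Asymptotics with Computable Error Bounds

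The recurrence need not be invertible in this section. The implied constants in Lemma 6 and Proposition 7 are computable from the recurrence.

### 3.1 A Basis of Solutions

In the next lemma, $L$ ranges over a whole interval and need not equal $\log x$. This freedom is needed for the certificates.

**Lemma 6.** *One can compute rationals $\delta\in(0,\frac13)$ and $\sigma>0$, integers $B\ge1$ and $x_0$, and a matrix $\Psi(x,L)$ over $\overline{\mathbb Q}[x^{\pm1/\nu},L]$ with the following properties. They hold for all real $x\ge x_0$ and $1\le L\le x^\sigma$.*

1. *For each pair $i,j$, either $|G_i|=|G_j|$ identically, or $G_i\prec G_j$, or $G_j\prec G_i$. Here $G_i\prec G_j$ means that $|r_i(x)/r_j(x)|\le1-3\delta/x$ for all $x\ge x_0$.*
2. *The matrices $A(x)$ and $\Psi(x,L)$ are defined and invertible, $L^+\le(x+1)^\sigma$, and*
$$A(x)\Psi(x,L)=\Psi(x+1,L^+)\bigl(D(x)+R(x,L)\bigr),\qquad\|R(x,L)\|\le x^{-2}\min_j|r_j(x)|.$$
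3. *The first row of $\Psi$ has entries $f_j(x,L)=L^{m_j}(1+O(1/L))$. Also $m_j\le B$ and $L^{B+1}\le x^\delta$.*

*Proof.* Put $P=\operatorname{Re}(Q_i-Q_j)$. Then $\log|r_i/r_j|$ equals
$$(\kappa_i-\kappa_j)\log x+\log|\lambda_i/\lambda_j|+\bigl(P(x+1)-P(x)\bigr)+\operatorname{Re}(\beta_i-\beta_j)\log(1+1/x).$$
The non-zero terms in this sum have strictly decreasing orders of magnitude, each at least $1/x$. If all four vanish, then $|G_i|=|G_j|$. Otherwise the first non-zero term dominates from a computable point on. This gives (1) for a sufficiently small $\delta$.

Let $B\ge1$ bound the degree in $L$ of the entries of $\widehat\Psi$. Let $\Psi$ be obtained by deleting all terms $x^{-e}L^m$ with $e>K$. In the estimates below, $1\le L\le x$ and $c$ denotes exponents that do not depend on $K$.

The determinant of $\widehat\Psi$ is a unit of $\mathcal S$, so it is a non-zero series in which $L$ does not occur. For large $K$, the determinant of $\Psi$ is asymptotic to the leading term of that series, uniformly in $L$. Cramer's rule gives $\|\Psi^{-1}\|=O(x^c)$.

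Now consider the defect
$$E:=A(x)\Psi(x,L)-\Psi(x+1,L^+)D(x).$$
It is a polynomial in $L$ of degree at most $B$, and its coefficients are convergent series in $x^{-1/\nu}$. By Theorem 5 these series vanish to order $x^{c-K}$. Thus $R=\Psi(x+1,L^+)^{-1}E$ is $O(x^{c-K})$. Since each $|r_j|$ has the order of a power of $x$, a large $K$ gives the bound in (2).

All the series involved are built from rational functions, powers of $1+1/x$, $\log(1+1/x)$, and the functions $e^{Q_j(x+1)-Q_j(x)}$. Cauchy's estimates therefore give computable bounds for their remainders. We can find $K$ by increasing it until the computed expansions suffice.

Take $\sigma=\min(\delta,1/\nu)/(B+1)$. For $L\le x^\sigma$ we have $L^{B+1}\le x^\delta$ and $x^{-1/\nu}L^B\le1/L$, which gives (3). Finally, $(x+1)^\sigma-x^\sigma\ge1/x$ for large $x$, so $L^+\le(x+1)^\sigma$. ∎

Since $1-3\delta/k\le(k/(k+1))^{3\delta}$, the relation $G_i\prec G_j$ implies
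$$\left|\frac{G_i(n)}{G_j(n)}\right|\le\Bigl(\frac kn\Bigr)^{3\delta}\left|\frac{G_i(k)}{G_j(k)}\right|\qquad\text{for integers }n\ge k\ge x_0.\tag{3}$$

Let $e_1,\dots,e_d$ be the standard basis of $\mathbb C^d$.

**Proposition 7.** *One can compute $N_0$ and vectors $w_n^{(j)}=e_j+O(n^{-3\delta})$ such that the sequences*
$$y_n^{(j)}:=G_j(n)\,\Psi(n,\log n)\,w_n^{(j)}\qquad(1\le j\le d)$$
*form a basis of the complex solutions of $y_{n+1}=A(n)y_n$ for $n\ge N_0$. The first coordinate of $y_n^{(j)}$ is $M_j(n)(1+O(1/\log n))$.*

*Proof.* Choose $N_0>\max(x_0,4d)$ so that $1\le\log n\le n^\sigma$ for all $n\ge N_0$. Fix $j$, and put $h_i=G_i/G_j$ and $R_n=R(n,\log n)/r_j(n)$. Then $\|R_n\|\le n^{-2}$.

By Lemma 6(2), the sequence $G_j(n)\Psi(n,\log n)w_n$ is a solution exactly when
$$w_{n+1,i}=\frac{h_i(n+1)}{h_i(n)}\,w_{n,i}+(R_nw_n)_i\qquad(1\le i\le d).\tag{4}$$
Define an operator on bounded sequences $\langle w_n\rangle_{n\ge N_0}$ by
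$$(\mathcal Tw)_{n,i}=\begin{cases}\displaystyle\sum_{k=N_0}^{n-1}\frac{h_i(n)}{h_i(k+1)}(R_kw_k)_i&\text{if }G_i\prec G_j,\\[3ex]\displaystyle-\sum_{k=n}^{\infty}\frac{h_i(n)}{h_i(k+1)}(R_kw_k)_i&\text{otherwise.}\end{cases}$$
By Lemma 6(1), each quotient in these sums has modulus at most $1$. Hence $\|\mathcal T\|\le\sum_{k\ge N_0}k^{-2}\le1/(4d)$.

The equation $w=e_j+\mathcal Tw$ thus has a unique bounded solution $w^{(j)}$. It satisfies $\|w^{(j)}\|\le2$ and $\|w^{(j)}-e_j\|\le1/(2d)$, and substitution shows that it satisfies (4). Its terms are computable, because the series $\sum_k\mathcal T^ke_j$ converges geometrically and the sums defining $\mathcal T$ have explicit tail bounds.

The sums of the second kind are $O(1/n)$. By (3), and since $3\delta<1$, those of the first kind are at most
$$2\sum_{k<n}\Bigl(\frac{k+1}n\Bigr)^{3\delta}k^{-2}=O(n^{-3\delta}).$$
This is the claimed estimate for $w_n^{(j)}$.

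The matrix with columns $w^{(j)}_{N_0}$ is within $1/2$ of the identity in norm. It is therefore invertible, and the solutions form a basis. Finally, Lemma 6(3) gives
$$\sum_if_i(n,\log n)\,w^{(j)}_{n,i}=f_j(n,\log n)+O\bigl(n^{-3\delta}(\log n)^B\bigr)=(\log n)^{m_j}\bigl(1+O(1/\log n)\bigr).\qquad∎$$

Every solution of (1) can now be written as $y_n=\sum_jc_jy_n^{(j)}$ for $n\ge N_0$. The *connection coefficients* $c_j=c_j(y_0)$ are linear forms in $y_0$, and their coefficients are computable. If (1) is invertible, these forms are linearly independent over $\mathbb C$.

### 3.2 The Limit Inferior

Put $\zeta(n)=(e^{\mathrm i\varphi_1(n)},\dots,e^{\mathrm i\varphi_d(n)})$. By the definition of $\Lambda$, we have $\zeta(n)\in\mathbb T$.

**Lemma 8.** *Every point of $\mathbb T$ is a limit point of $\langle\zeta(n)\rangle_n$.*

*Proof.* We apply Weyl's criterion with logarithmic weights. Let $a\notin\Lambda$ and write $\zeta(n)^a=e^{\mathrm i(\theta n+\psi(n))}$. Here $\psi$ is a real linear combination of $\log x$ and the powers $x^{s/\nu}$ with $0<s<\nu$. In particular $\psi'(x)=O(x^{-1/\nu})$. We claim that
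$$\Sigma_X:=\sum_{1\le n\le X}\frac{\zeta(n)^a}n=o(\log X).$$

Suppose that $e^{\mathrm i\theta}\ne1$. Since $\zeta(n+1)^a=e^{\mathrm i\theta}\zeta(n)^a+o(1)$, shifting the index gives $(1-e^{\mathrm i\theta})\Sigma_X=o(\log X)$.

Suppose that $e^{\mathrm i\theta}=1$. Then $\psi\neq0$, because $a\notin\Lambda$. So $x\psi'(x)$ is a non-zero polynomial in $x^{1/\nu}$, and its reciprocal is eventually monotone and bounded. Integration by parts gives $\int_1^Xe^{\mathrm i\psi(x)}\,dx/x=O(1)$. The integrand has derivative $O(x^{-1-1/\nu})$, so the sum and the integral differ by $O(1)$. This proves the claim.

The logarithmic averages of the point masses at $\zeta(n)$ therefore converge to Haar measure on $\mathbb T$. That measure has full support, and any finite set of indices has limiting weight zero. Hence every non-empty open subset of $\mathbb T$ is visited infinitely often. ∎

A *level* is a maximal set $J$ of indices whose monomials have the same modulus, which we denote by $\rho_J(x)$. By Lemma 6(1) and (3), the levels are totally ordered by growth. The ratio of a lower modulus to a higher one is $O(1/\log n)$, with a computable constant. The highest level is called *dominant*.

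**Proposition 9.** *Let $\langle u_n\rangle$ be a real solution of (1). Let $J$ be a level such that $c_i=0$ for every index $i$ in a higher level, and put $F(\zeta)=\sum_{j\in J}c_j\zeta_j$.*

1. *The function $F$ is real on $\mathbb T$, and $F(\mathbb T)$ is the set of limit points of $u_n/\rho_J(n)$. In particular,*
$$\mu_J:=\min_{\mathbb T}F=\liminf_{n\to\infty}u_n/\rho_J(n).$$
2. *If $c_j\neq0$ for some $j\in J$, then $F$ is not identically zero on $\mathbb T$. If moreover $J$ contains no positive monomial, then $\mu_J<0$.*
3. *Given the recurrence, $y_0\in\mathbb Q^d$ and $J$, one can compute $\mu_J$. For rational $s<\mu_J$, one can compute an index beyond which $u_n>s\rho_J(n)$.*

*Proof.* Proposition 7 gives
$$u_n/\rho_J(n)=F(\zeta(n))+O(1/\log n),\tag{5}$$
where the constant is computable from the recurrence and $y_0$. Together with Lemma 8, this proves (1).

Let $i,j\in J$ be distinct. If $e_i-e_j\in\Lambda$, then $M_i$ and $M_j$ have the same modulus and the same phase data, contrary to our normalisation. So the characters $\zeta\mapsto\zeta_j$ with $j\in J$ are distinct on $\mathbb T$, and hence linearly independent.

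The character $\zeta\mapsto\zeta_j$ is trivial exactly when $M_j$ is positive. If $J$ contains no positive monomial, then $F$ has Haar integral zero. A non-zero continuous real function with integral zero takes a negative value. This proves (2).

For (3), replace the $c_j$ by approximations in $\mathbb Q(\mathrm i)$ and minimise the real part over $\mathbb T$ by quantifier elimination. The minimum changes by at most the sum of the approximation errors. Since $F(\zeta(n))\ge\mu_J$ for all $n$, the required index is then obtained from (5). ∎

## 4 Generic Initial Values

In this section (1) is invertible. Let $J$ be its dominant level and put $\rho=\rho_J$. Proposition 9 applies to every real solution at this level. We write $\mu(y_0)$ for $\mu_J$. The function $\mu\colon\mathbb R^d\to\mathbb R$ is continuous and semialgebraic, with real coefficients.

### 4.1 The Decision Procedure

**Proposition 10.** *We have $\operatorname{int}U_0=\{y_0:\mu(y_0)>0\}$. This set is non-empty exactly when the dominant level contains a positive monomial.*

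*Proof.* By Proposition 9(1), $\{\mu>0\}\subseteq U_0\subseteq\{\mu\ge0\}$. The set $\{\mu>0\}$ is open.

Suppose that $M_j$ is positive for some $j\in J$. By invertibility, the real part of $y^{(j)}$ extends back to $n=0$. It gives a real solution $v$ with $v_n/\rho(n)\to1$. If $y^*$ is its initial vector, then
$$\mu(y_0+sy^*)=\mu(y_0)+s\qquad(s\in\mathbb R).$$
Hence $\mu(y^*)=1$, and no point with $\mu=0$ is interior to $U_0$.

Suppose instead that $J$ contains no positive monomial. By Proposition 9(2), $\mu(y_0)\ge0$ forces $c_j(y_0)=0$ for all $j\in J$. The forms $c_j$ are non-zero, so these equations define a proper subspace of $\mathbb R^d$, on which $\mu=0$. Both $\operatorname{int}U_0$ and $\{\mu>0\}$ are therefore empty. ∎

**Theorem 11.** *There is a procedure that takes an invertible recurrence (1), an initial vector $y_0\in\mathbb Q^d$ and a threshold $t\in\mathbb Q$, and tests whether $u_n\ge t$ for all $n$. Its answers are always correct, and it terminates whenever $y_0\notin\partial U_t$. The set $\partial U_t$ is contained in the zero set of a non-zero real polynomial.*

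*Proof.* If $t\ne0$, pass to the sequence $\langle u_{n+n_0}-t\rangle_n$ of Lemma 4, and let $\mu$ refer to that sequence. Run two searches in parallel.

The first search looks for an index $n$ with $u_n<t$. If it finds one, it answers *no*.

The second search approximates $\mu$ until it establishes that $\mu>0$. It then applies Proposition 9(3) with $s=0$ to compute an index beyond which $u_n>t$. It checks the earlier terms exactly and answers accordingly.

Both answers are correct. If $y_0$ is outside the closure of $U_t$, the first search terminates. If $y_0\in\operatorname{int}U_t$, the second terminates, by Lemma 4 and Proposition 10.

The same two results show that $\operatorname{int}U_t$ is semialgebraic. If it is non-empty, convexity gives $\partial U_t=\partial(\operatorname{int}U_t)$. This is a semialgebraic set of dimension less than $d$, so it lies in an algebraic hypersurface. If the interior is empty, the convex set $U_t$ lies in an affine hyperplane. ∎

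For a given recurrence and threshold, the procedure thus terminates on all but $O(H^{d-1})$ of the integer initial vectors of norm at most $H$. There are *no*-instances arbitrarily close to every point of $\partial U_t$. So a method that uses only approximations of the initial vector can never answer *yes* on $\partial U_t$.

The monomials are computable, so Proposition 10 also gives the following.

**Corollary 12.** *It is decidable whether a given invertible recurrence has a solution whose ultimate positivity survives all small perturbations of its initial vector.*

### 4.2 Inductive Certificates

**Theorem 13.** *Let (1) be invertible, let $t\in\mathbb Q$, and let $y_0\in\mathbb Q^d\setminus\partial U_t$. Then $u_n\ge t$ for all $n$ if and only if the instance has a certificate.*

*Proof.* A certificate implies the inequality. Conversely, suppose that $u_n\ge t$ for all $n$. Then $y_0\in\operatorname{int}U_t$. By Lemma 4 we may take $t=0$, and then $\mu:=\mu(y_0)>0$ by Proposition 10.

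**The invariant.** Let $I$ be the set of indices $j$ for which $G_j$ is maximal under $\prec$. For $j\in I$, the functions $g:=|G_j|$ and $r:=|r_j|$ do not depend on $j$. The dominant level $J$ consists of those $j\in I$ for which $m_j$ takes its largest value $m$. Put
$$H=1+\max_j|c_j|,\qquad\varepsilon=\min\{1,\mu/(2d)\}.$$

Let $W(x)$ be the set of $w\in\mathbb C^d$ for which there is some $\zeta\in\mathbb T$ with
$$|w_j-c_j\zeta_j|\le\varepsilon-\frac{2H}x\quad(j\in I),\qquad\quad|w_j|\le x^{-2\delta}\quad(j\notin I).$$
For $x\geq1$, every $w\in W(x)$ has $\|w\|\le H$. For large integers $L_1$ and $x_1$, chosen below, define
$$S=\bigl\{(x,y)\in[x_1,\infty)\times\mathbb R^d:\ y=s\,\Psi(x,L)w\text{ for some }s>0,\ L\in[L_1,x^\sigma],\ w\in W(x)\bigr\}.$$
This set is semialgebraic with real parameters.

**Condition (C3).** Let $(x,y)\in S$. The first coordinate of $y$ is $s\sum_jf_j(x,L)w_j$. By Lemma 6(3), the terms with $j\in I\setminus J$ in this sum are $O(L^{m-1})$. The terms with $j\notin I$ are $O(L^Bx^{-2\delta})=O(1/L)$. So the first coordinate equals
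$$sL^m\Bigl(\sum_{j\in J}w_j+O(1/L)\Bigr).$$
We have $\operatorname{Re}\sum_{j\in J}w_j\ge\mu-d\varepsilon\ge\mu/2$. The coordinate is real, so it is positive once $L_1$ is large enough.

**Condition (C2).** By Lemma 6(2),
$$A(x)y=s\,r(x)\,\Psi(x+1,L^+)\,w^+,\qquad w^+:=\frac{(D(x)+R(x,L))w}{r(x)},$$
and $L^+\in[L_1,(x+1)^\sigma]$. It remains to show that $w^+\in W(x+1)$. The term involving $R$ has norm at most $H/x^2$.

Put $\eta_j=e^{\mathrm i(\varphi_j(x+1)-\varphi_j(x))}$ for $1\le j\le d$. The definition of $\Lambda$ gives $\eta\in\mathbb T$ for every real $x>0$. For $j\in I$ we have $r_j(x)/r(x)=\eta_j$, so
$$|w_j^+-c_j\zeta_j\eta_j|\le\varepsilon-\frac{2H}x+\frac H{x^2}\le\varepsilon-\frac{2H}{x+1}.$$

For $j\notin I$, Lemma 6(1) gives
$$|w_j^+|\le\Bigl(1-\frac{3\delta}x\Bigr)x^{-2\delta}+\frac H{x^2}\le\Bigl(1-\frac{2\delta}x\Bigr)x^{-2\delta}\le(x+1)^{-2\delta}.$$
The middle inequality holds once $x_1$ is large enough, because $2\delta<1$. Thus $w^+\in W(x+1)$, with witness $\zeta\eta$.

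**Condition (C1).** By Proposition 7, $y_n=g(n)\Psi(n,\log n)w_n$, where
$$w_n=\sum_jc_j\frac{G_j(n)}{g(n)}\,w_n^{(j)}.$$
The same proposition and (3) show that $w_{n,j}=c_j\zeta(n)_j+O(n^{-3\delta})$ for $j\in I$, and that $w_{n,j}=O(n^{-3\delta})$ for $j\notin I$. For all large $n$, therefore, $w_n\in W(n)$ and $\log n\in[L_1,n^\sigma]$. Any such $n\ge x_1$ serves as $N$.

**Algebraic parameters.** With $N$ fixed, (C1)–(C3) are first-order conditions on the real parameters of $S$. They have a real solution, so they have a real algebraic one. ∎

Theorem 13 gives a second procedure for Theorem 11, which uses no asymptotic computations. It enumerates candidate certificates and checks each by quantifier elimination, while searching in parallel for a term below $t$.

**Example 14.** The hypothesis $y_0\notin\partial U_t$ cannot be dropped. Let $u_0=1$ and $u_{n+1}=q(n)u_n$, where
$$q(x)=\left(\frac{(x+\frac16)(x+\frac56)}{(x+\frac13)(x+\frac23)}\right)^2.$$
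The sequence decreases. By the reflection formula, its limit is
$$\left(\frac{\Gamma(\frac13)\Gamma(\frac23)}{\Gamma(\frac16)\Gamma(\frac56)}\right)^2=\frac13.$$
Thus $u_n\ge\frac13$ for all $n$. Suppose that this instance has a certificate $(N,S)$.

If $(n,y)\in S$ for an integer $n\ge N$, then the solution through $(n,y)$ stays at or above $\frac13$ and has limit $y/(3u_n)$. Hence $y\ge u_n$. The semialgebraic function $a(x)=\inf\{y:(x,y)\in S\}$ therefore satisfies $a(n)=u_n$ for all $n\ge N$. It follows that $a(x+1)=q(x)a(x)$ for all large real $x$.

Let the monic minimal polynomial of the germ of $a$ over $\mathbb R(x)$ have degree $k$ and constant term $a_0\neq0$. Comparing the minimal polynomials of $a(x+1)$ and $q(x)a(x)$ gives $a_0(x+1)/a_0(x)=q(x)^k$. The left side has equally many zeros and poles in $-\frac16+\mathbb Z$, counted with multiplicity. The right side does not. So no certificate exists.

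## 5 Arbitrary Initial Values

We now drop invertibility. Proposition 9 still applies, provided we know which of the higher connection coefficients vanish. In the following two settings this information is available.

**Theorem 15.** *Given a rational P-finite sequence that is promised to be bounded, one can compute $\liminf u_n$. One can also decide the Threshold Problem for every rational $t\ne\liminf u_n$.*

*Proof.* The comparison in Lemma 6(1), applied against the constant $1$, shows that each $|M_j(n)|$ tends to infinity, equals $1$ identically, or is $O(n^{-c})$ for a computable $c>0$. We can determine which case holds.

Suppose that $c_j\neq0$ for some monomial of the first kind. Apply Proposition 9(1) and (2) to the highest level containing a non-zero coefficient. They show that the sequence is unbounded, contrary to the promise. So all these coefficients vanish.

If some level $J$ has $\rho_J=1$, then Proposition 9 computes $\liminf u_n=\mu_J$. For $t<\mu_J$ it also gives an index beyond which $u_n>t$. If there is no such level, then $u_n=O(n^{-c})$ with computable constants, and the same conclusions hold with $\liminf u_n=0$.

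Now approximate $\liminf u_n$ until it is separated from $t$. If it is smaller than $t$, answer *no*. If it is larger, check the finitely many remaining terms. ∎

For convergent hypergeometric sequences, this recovers the reduction to an equality test in [16].

Call a recurrence *separated* if each positive monomial is alone in its level. This property is decidable. It holds, for example, whenever all the monomials are positive.

**Theorem 16.** *For separated recurrences, the Positivity Problem is Turing-reducible to deciding, for a given level $J$, whether $u_n=o(\rho_J(n))$. For each fixed separated recurrence, the Positivity Problem is decidable for all rational initial vectors.*

*Proof.* By Proposition 9, $u_n=o(\rho_J(n))$ holds exactly when all the coefficients in $J$ and in higher levels vanish. The stated tests therefore identify the highest level $J$ with a non-zero coefficient.

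If there is no such level, then $u_n=0$ for $n\ge N_0$, and we check the earlier terms. If $J$ contains no positive monomial, then $\mu_J<0$ and the answer is *no*. Otherwise $J=\{j\}$ and $\mu_J=c_j\ne0$, so Proposition 9(3) decides the instance.

Now fix the recurrence. For each level $J$, the set $\{y_0\in\mathbb Q^d:u_n=o(\rho_J(n))\}$ is a subspace of $\mathbb Q^d$. An algorithm that stores bases of these finitely many subspaces can carry out every test by linear algebra. ∎

The second assertion is non-constructive, since we do not compute the stored bases. The recurrence for $u_n-t$ in Lemma 4 does not depend on $t$, and its construction does not use invertibility. When that recurrence is separated, Theorem 16 covers all rational thresholds as well.

## 6 Conclusion

**Summary.** For every invertible P-finite recurrence, the Threshold Problem is decidable outside a hypersurface of initial values. On the same set of initial values, semialgebraic induction is a complete proof method. Repeated eigenvalues, logarithmic factors and subexponential oscillation cause no further exceptions.

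**Obstacles.** The procedure can fail to terminate only when $\mu=0$, which happens in two ways.

First, all the dominant connection coefficients may vanish. Recognising this includes the gamma identities of [16] and the minimality problem for second-order recurrences [17].

Second, the dominant trigonometric polynomial may be non-zero and have minimum zero. The sign then depends on how closely $\zeta(n)$ approaches the points where the minimum is attained. With constant coefficients, this already leads to open problems in Diophantine approximation at order six [25].

**Directions for Future Work.** We have not bounded the running time or the size of the certificates. The cone methods of [12, 13] are designed for practical use, and it would be valuable to extend them to all recurrences. A further question is how far Theorems 11 and 13 extend to non-linear inequalities, such as log-concavity.

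## References

1. S. Akshay, H. Bazille, B. Genest and M. Vahanwala. On robustness for the Skolem, Positivity and Ultimate Positivity problems. *Log. Methods Comput. Sci.* 20, 2024.
2. S. Almagor, D. Chistikov, J. Ouaknine and J. Worrell. O-minimal invariants for linear loops. *ICALP*, 2018.
3. Z. Benzaid and D. A. Lutz. Asymptotic representation of solutions of perturbed systems of linear difference equations. *Stud. Appl. Math.* 77, 1987.
4. G. D. Birkhoff. Formal theory of irregular linear difference equations. *Acta Math.* 54, 1930.
5. G. D. Birkhoff and W. J. Trjitzinsky. Analytic theory of singular difference equations. *Acta Math.* 60, 1933.
6. J. Bochnak, M. Coste and M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
7. R. Dong, S. Melczer and M. Mezzarobba. Computing error bounds for asymptotic expansions of regular P-recursive sequences. *Math. Comp.* 93, 2024.
8. S. Gerhold and M. Kauers. A procedure for proving special function inequalities involving a discrete parameter. *ISSAC*, 2005.
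9. F. Hagihara. Positivity proofs for third-order holonomic sequences via differences scaled by rational functions. arXiv:2611.10920, 2026.
10. F. Hagihara and A. Kawamura. The ultimate signs of second-order holonomic sequences. arXiv:2506.14751, 2025.
11. A. Ibrahim. Positivity proofs for linear recurrences with several dominant eigenvalues. *ISSAC*, 2025.
12. A. Ibrahim and B. Salvy. Positivity certificates for linear recurrences. *SODA*, 2024.
13. A. Ibrahim and B. Salvy. Positivity proofs for linear recurrences through contracted cones. *J. Symbolic Comput.*, 2026.
14. M. Kauers. *D-Finite Functions*. Springer, 2023.
15. M. Kauers and V. Pillwein. When can we detect that a P-finite sequence is positive? *ISSAC*, 2010.
16. G. Kenison. The Threshold Problem for hypergeometric sequences with quadratic parameters. *ICALP*, 2024.
17. G. Kenison, O. Klurman, E. Lefaucheux, F. Luca, P. Moree, J. Ouaknine, M. A. Whiteland and J. Worrell. On positivity and minimality for second-order holonomic sequences. *MFCS*, 2021.
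18. G. Kenison, K. Nosan, M. Shirmohammadi and J. Worrell. The Membership Problem for hypergeometric sequences with quadratic parameters. *ISSAC*, 2023.
19. Z. Li. Positivity of arbitrary-order P-recursive sequences with a unique dominant root. arXiv:2605.17013, 2026.
20. D. W. Masser. Linear relations on algebraic groups. In *New Advances in Transcendence Theory*. Cambridge University Press, 1988.
21. S. Melczer and M. Mezzarobba. Sequence positivity through numeric analytic continuation: uniqueness of the Canham model for biomembranes. *Comb. Theory* 2, 2022.
22. E. Neumann. Decision problems for linear recurrences involving arbitrary real numbers. *Log. Methods Comput. Sci.* 17, 2021.
23. E. Neumann, J. Ouaknine and J. Worrell. Decision problems for second-order holonomic recurrences. *ICALP*, 2021.
24. K. Nosan, A. Pouly, M. Shirmohammadi and J. Worrell. The Membership Problem for hypergeometric sequences with rational parameters. *ISSAC*, 2022.
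25. J. Ouaknine and J. Worrell. Positivity problems for low-order linear recurrence sequences. *SODA*, 2014.
26. C. Praagman. The formal classification of linear difference operators. *Indag. Math.* 45, 1983.
27. M. van der Put and M. F. Singer. *Galois Theory of Difference Equations*. Lecture Notes in Mathematics 1666, Springer, 1997.
28. G. Szegő. *Orthogonal Polynomials*. 4th edition, American Mathematical Society, 1975.
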